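\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{thm}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Union-Closed Families of Density at Least $17/48$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $n\ge2$ and $\F\subseteq 2^{[n]}$ is a union-closed family with $|\F|\ge\frac{17}{48}2^n$, then some element lies in at least half of the sets of $\F$. The previous threshold, due to Karpas, was $(\frac12-c)2^n$ for a small unspecified $c>0$. We also disprove Karpas's conjecture on the upper shadow of sparse union-closed families.
\end{abstract}

\section{Introduction}

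A family $\F\subseteq2^{[n]}$ is \emph{union-closed} if $A\cup B\in\F$ whenever $A,B\in\F$. Put $\F_i=\{A\in\F: i\in A\}$, and call $i$ \emph{abundant} if $|\F_i|\ge\frac12|\F|$. The \emph{density} of $\F$ is $\mu(\F)=|\F|/2^n$. The main open problem about these families is due to Frankl.

\begin{conj}\label{frankl}
Every union-closed family that contains a non-empty set has an abundant element.
\end{conj}

The older literature is surveyed by Bruhn and Schaudt \cite{BS}. In 2022 Gilmer \cite{Gilmer} showed that some element always lies in a constant fraction of the sets. The constant was soon raised to $(3-\sqrt5)/2\approx0.382$ \cite{AHS,CL,Pebody,Sawin}, and it has been improved slightly since; see \cite{Liu,CS}.

We are concerned with the full constant $\frac12$ for dense families. Cz\'edli \cite{Czedli} proved the conjecture for $|\F|\ge2^n-2^{n/2}$. Balla, Bollob\'as and Eccles \cite{BBE} reached density $\frac23$, and Eccles \cite{Eccles} reached $\frac23-\frac1{104}$. Karpas \cite{Karpas} used Fourier analysis to reach density $\frac12$, and then $\frac12-c$. His $c>0$ is a small constant, not computed, which depends on the theorems of Friedgut--Kalai--Naor and Kindler--Safra. Gendler \cite{Gendler} extended the density $\frac12$ result to product measures. To our knowledge, the threshold $\frac12-c$ has not been lowered. Our main result is the following.

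\begin{thm}\label{main}
Let $n\ge2$, and let $\F\subseteq2^{[n]}$ be union-closed with
\[
|\F|\ge\tfrac{17}{48}\,2^n=\left(\tfrac13+\tfrac1{48}\right)2^n .
\]
Then $\F$ has an abundant element.
\end{thm}

The assumption $n\ge2$ only excludes the family $\{\emptyset\}$. Like Karpas, we play a lower bound on the edge boundary of $\F$ against his upper bound on its upper shadow. The new ingredient is the lower bound, which holds for arbitrary families. Let $b(\F)$ be the number of edges of the discrete cube with exactly one end in $\F$.

\begin{thm}\label{iso}
Let $\F\subseteq2^{[n]}$ be any family with $\frac{17}{48}\le\mu(\F)\le\frac12$. Then
\[
b(\F)+\sum_{i=1}^n\big|\,|\F|-2|\F_i|\,\big|\ \ge\ 2^n .
\]
The inequality is strict if at least two terms of the sum are non-zero.
\end{thm}

The closest earlier result is the isoperimetric inequality of Ellis and Leader \cite{EL} for families closed under complementation. For such families the sum above vanishes. We extend their inequality to integer-valued functions, and use the extension to show that a family violating Theorem \ref{iso} would be nearly closed under complementation. Their extremal families show that $\frac{17}{48}$ cannot be replaced in Theorem \ref{iso} by any number below $\frac13$. We do not reach $\frac13$.

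Our last result concerns the upper shadow $\partial^+\F=\{A\cup\{i\}:A\in\F,\ i\notin A\}$. Karpas conjectured the following bound \cite[Conjecture 6.1]{Karpas}, stated there in terms of positive influence: if $\F$ is union-closed, $0\le k\le n-1$ and $\mu(\F)\le2^{-k-1}$, then
\begin{equation}\label{kconj}
\mu(\partial^+\F\setminus\F)\le(k+1)2^{-k-1}.
\end{equation}

\begin{thm}\label{counter}
For all $\lambda,\delta>0$ there are arbitrarily large $n$ and union-closed families $\F\subseteq2^{[n]}$ with
\[
\mu(\F)<1-(1+\lambda)e^{-\lambda}+\delta,\qquad
\mu(\partial^+\F\setminus\F)>\lambda e^{-\lambda}-\delta .
\]
In particular, \eqref{kconj} is false for every $k\ge3$.
\end{thm}

Thus a union-closed family of small density $\mu$ can have $\mu(\partial^+\F\setminus\F)$ of order $\sqrt\mu$, where the conjecture predicted $O(\mu\log(1/\mu))$.

Section 2 collects the tools we need, and Section 3 proves the inequality for integer-valued functions. Theorems \ref{iso} and \ref{main} are proved in Section 4, and Theorem \ref{counter} in Section 5. Section 6 discusses what remains open.

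\section{Preliminaries}

\subsection{Boolean Analysis}

We identify $2^{[n]}$ with $\{0,1\}^n$, equipped with the uniform measure; see \cite{OD} for background. For $g:\{0,1\}^n\to\mathbb R$ let $\hat g(S)=\E[g\chi_S]$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. We write $\chi_i$ and $\hat g(i)$ when $S=\{i\}$. Parseval's identity states that $\E g^2=\sum_S\hat g(S)^2$. The \emph{energy} of $g$ is
\begin{equation}\label{energy}
\cE(g)=2^{-n}\sum_{\{x,y\}}(g(x)-g(y))^2=2\sum_S|S|\,\hat g(S)^2,
\end{equation}
where the first sum runs over the edges of the cube. If $g_0,g_1$ are the restrictions of $g$ to $x_j=0$ and $x_j=1$, then
\begin{equation}\label{split}
\cE(g)=\tfrac12\big(\cE(g_0)+\cE(g_1)\big)+\tfrac12\E(g_0-g_1)^2 .
\end{equation}
If $f$ is the $\{0,1\}$-valued indicator of $\F$, then
\begin{equation}\label{dict}
\E f=\mu(\F),\qquad \cE(f)=2^{-n}b(\F),\qquad \hat f(i)=2^{-n}(|\F|-2|\F_i|).
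\end{equation}

Let $g^*(x)=g(1-x_1,\dots,1-x_n)$. We call $g$ \emph{even} if $g^*=g$, and \emph{odd} if $g^*=-g$. Since $\chi_S^*=(-1)^{|S|}\chi_S$, the Fourier coefficients of an even function are supported on sets of even size, and those of an odd function on sets of odd size.

\subsection{The Takagi Function}

Let $\|x\|$ be the distance from $x$ to the nearest integer, and define
\[
T(x)=\sum_{k\ge0}2^{-k}\|2^kx\|,\qquad \Gamma(x)=T(x)+\|x\|.
\]
Both functions are continuous, non-negative, $1$-periodic and invariant under $x\mapsto1-x$. The function $T$ is the Takagi function. The following identities come from separating the first one or two terms of the series:
\begin{align}
T(x)&=x+\tfrac12T(2x) &&(0\le x\le\tfrac12),\label{t1}\\
T(x)&=2x+\tfrac14T(4x) &&(0\le x\le\tfrac14),\label{t2}\\
T(x)&=\tfrac12+\tfrac14T(4x-1) &&(\tfrac14\le x\le\tfrac12),\label{t3}\\
T(x+\tfrac12)&=T(x)+\tfrac12-2x &&(0\le x\le\tfrac12).\label{t4}
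\end{align}

\begin{lemma}\label{tak}
The following bounds hold.
\[
\begin{array}{ll@{\qquad}ll}
\textup{(a)}& T(x)\ge2x \text{ on } [0,\frac13], &
\textup{(b)}& T(x)\ge3x \text{ on } [0,\frac16],\\[3pt]
\textup{(c)}& T(x)\ge1-x \text{ on } [\frac13,\frac12], &
\textup{(d)}& T(x)\ge\frac12 \text{ on } [\frac16,\frac56],\\[3pt]
\textup{(e)}& T(x)\ge\frac32-2x \text{ on } [\frac5{12},\frac12], &
\textup{(f)}& T(x)\ge3x-\frac14 \text{ on } [0,\frac7{24}].
\end{array}
\]
\end{lemma}

\begin{proof}
Let $u(x)=T(x)-2x$. By \eqref{t2}, $u\ge0$ on $[0,\frac14]$. For $x\in[\frac14,\frac13]$, \eqref{t3} gives $u(x)=\frac14u(4x-1)$, with $4x-1\in[0,\frac13]$. So the minimum of $u$ on $[0,\frac13]$ cannot be negative, which is (a). Part (b) follows from \eqref{t1} and (a).

By \eqref{t1}, $T(x)=x+\frac12T(1-2x)$ on $[0,\frac12]$. Applying (a) to $1-2x$ gives (c), and applying (b) gives (e). Part (d) follows from \eqref{t1} and (c) on $[\frac16,\frac14]$, from \eqref{t3} on $[\frac14,\frac12]$, and from symmetry elsewhere. Part (f) follows from (a) on $[0,\frac14]$, and from \eqref{t3} and (b) on $[\frac14,\frac7{24}]$.
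\end{proof}

The next lemma is responsible for the constant $\frac{17}{48}$.

\begin{lemma}\label{pair}
If $\frac{17}{48}\le\mu\le\frac12$ and $0\le\varepsilon\le\frac1{16}$, then $\Gamma(\mu-\varepsilon)+\Gamma(\mu+\varepsilon)\ge2$.
\end{lemma}

\begin{proof}
Put $a=\mu-\varepsilon$ and $b=\mu+\varepsilon$, so that $b\le\frac9{16}$. By Lemma \ref{tak}(c) and symmetry, $\Gamma\ge1$ on $[\frac13,\frac23]$. We may therefore assume $a<\frac13$. Then $a\ge\frac7{24}$ and $\frac38<b<\frac{11}{24}$. Put $x=4a-1$ and $y=2-4b$. By \eqref{t3},
\[
\Gamma(a)+\Gamma(b)-2=\tfrac14G(x,y),\qquad G(x,y):=T(x)+x+T(y)-y-1 .
\]
Since $x+y=1-8\varepsilon$ and $y-x=3-8\mu$, the point $(x,y)$ lies in the triangle
\[
\Omega=\{(x,y): x\le\tfrac13,\ x+y\ge\tfrac12,\ y-x\le\tfrac16\}
\subseteq[\tfrac16,\tfrac13]\times[\tfrac16,\tfrac12].
\]
We show that $G\ge0$ on $\Omega$. By \eqref{t1} and Lemma \ref{tak}(d),
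\begin{equation}\label{quarter}
T(y)-y=\tfrac12T(2y)\ge\tfrac14\qquad\text{for }\tfrac16\le y\le\tfrac5{12}.
\end{equation}

Suppose that $x\ge\frac14$. By \eqref{t3} and Lemma \ref{tak}(a), $T(x)+x\ge3x\ge\frac34$. If $y\le\frac5{12}$, then \eqref{quarter} gives $G(x,y)\ge0$. Otherwise Lemma \ref{tak}(e) gives $T(y)-y\ge\frac32-3y\ge1-3x$, and again $G(x,y)\ge0$.

Now suppose that $x<\frac14$, so that $\frac14\le y\le\frac5{12}$. Put $x'=4x-\frac12\in[\frac16,\frac12]$ and $y'=4y-1$. By \eqref{t2}, \eqref{t4} and \eqref{t3},
\[
T(x)+x=\tfrac12+\tfrac14\big(T(x')+x'\big),\qquad
T(y)-y=\tfrac14+\tfrac14\big(T(y')-y'\big).
\]
If $x'\ge\frac13$, then $T(x)+x\ge\frac34$ by Lemma \ref{tak}(c), and \eqref{quarter} gives $G(x,y)\ge0$. If $x'<\frac13$, then $(x',y')\in\Omega$ and $G(x,y)=\frac14G(x',y')$.

So at each point of $\Omega$, either $G$ is non-negative or it equals a quarter of another value of $G$ on $\Omega$. Hence the minimum of $G$ on the compact set $\Omega$ is non-negative.
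\end{proof}

\subsection{Union-closed Families}

We use two results of Karpas \cite[Theorems 1.2 and 1.3]{Karpas}. He deduces the second from a theorem of Kotlov \cite{Kotlov} on induced subgraphs of the cube.

\begin{thm}[Karpas]\label{karpas}
Let $n\ge2$, and let $\F\subseteq2^{[n]}$ be union-closed.
\begin{enumerate}
\item[\textup{(a)}] If $\mu(\F)\ge\frac12$, then $\F$ has an abundant element.
\item[\textup{(b)}] $|\partial^+\F\setminus\F|\le2^{n-1}$.
\end{enumerate}
\end{thm}

Part (b) will be used in the following form, which is implicit in \cite{Karpas}.

\begin{cor}\label{upper}
If $n\ge2$ and $\F\subseteq2^{[n]}$ is union-closed, then
\[
b(\F)+\sum_{i=1}^n(|\F|-2|\F_i|)\le2^n .
\]
\end{cor}

\begin{proof}
Let $U$ be the number of boundary edges whose smaller end is in $\F$, and $D$ the number whose larger end is in $\F$. Then $b(\F)=U+D$. Counting in each direction separately gives $\sum_i(|\F|-2|\F_i|)=U-D$. So the left side equals $2U$. A set outside $\F$ covers at most one member of $\F$, since it would be the union of any two. Hence $U=|\partial^+\F\setminus\F|\le2^{n-1}$.
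\end{proof}

\section{An isoperimetric inequality for even functions}

For $\{0,1\}$-valued functions, the theorem of this section reads $\cE(g)\ge\Gamma(\E g)$. This is the Ellis--Leader inequality \cite{EL}, written in terms of $T$. We will also need it for functions with values in $\{0,1,2\}$. The use of approximate convexity of $T$ in isoperimetric inductions is known; see Lev \cite{Lev}. Our induction identifies two coordinates, an operation that preserves evenness.

Define
\[
V(x)=\|x\|(1-\|x\|),\qquad \Delta(x)=\Gamma(x)-4V(x).
\]

\begin{lemma}\label{mid}
For all real $x,y$,
\[
\Delta(x)\le\tfrac12\big(\Delta(x+y)+\Delta(x-y)\big)+\tfrac14V(4y).
\]
\end{lemma}

\begin{proof}
The identities
\begin{equation}\label{vid}
\|x\|=2V(x)-\tfrac12V(2x),\qquad \|x\|^2=V(x)-\tfrac12V(2x)
\end{equation}
are immediate on $[0,\frac12]$, and extend by symmetry and periodicity. Substituting the first into the definition of $\Gamma$ gives
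\[
\Delta(x)=\sum_{k\ge2}2^{-k}V(2^kx).
\]
The function $V(x)+x^2$ is the piecewise linear interpolation of $x^2$ at the integers, so it is convex. Hence $V(x)\le\frac12(V(x+y)+V(x-y))+y^2$. By periodicity, $y^2$ may be replaced by $\|y\|^2$. Applying this to each term of the series, we get
\[
\Delta(x)-\tfrac12\big(\Delta(x+y)+\Delta(x-y)\big)\le\sum_{k\ge2}2^{-k}\|2^ky\|^2 .
\]
By the second identity in \eqref{vid}, the last sum telescopes to $\frac14V(4y)$.
\end{proof}

\begin{thm}\label{even}
Let $n\ge1$, and let $g:\{0,1\}^n\to\mathbb Z$ be even, with mean $m$. Then
\[
\cE(g)\ge4\Var(g)+\Delta(m).
\]
In particular, if $0\le m\le1$, then $\cE(g)\ge\Gamma(m)+4\,\E[g(g-1)]$.
\end{thm}

\begin{proof}
Write $R(g)=\cE(g)-4\Var(g)$. We prove $R(g)\ge\Delta(m)$ by induction on $n$. For $n=1$ the function $g$ is a constant integer, and both sides vanish.

For $n\ge2$, write
\[
g=A+B\chi_{n-1}+C\chi_n+D\chi_{n-1}\chi_n,
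\]
where $A,B,C,D$ depend only on the first $n-2$ coordinates. Substituting $x_n=x_{n-1}$ and $x_n=1-x_{n-1}$ gives the two functions
\[
g_\pm=(A\pm D)+(B\pm C)\chi_{n-1}
\]
on $\{0,1\}^{n-1}$. Both are even and integer-valued, and their means are $m\pm y$, where $y=\E D$. By \eqref{energy} and Parseval's identity,
\begin{align*}
\cE(g)&=\tfrac12\big(\cE(g_+)+\cE(g_-)\big)+4\,\E D^2,\\
\Var(g)&=\tfrac12\big(\Var(g_+)+\Var(g_-)\big)+y^2 .
\end{align*}
Therefore $R(g)=\frac12(R(g_+)+R(g_-))+4\Var(D)$.

The function $Z=4D$ is a signed sum of four values of $g$, so it is integer-valued. With $j=\lfloor4y\rfloor$ we have
\[
\Var(Z)-V(4y)=\E[(Z-j)(Z-j-1)]\ge0 .
\]
Thus $4\Var(D)\ge\frac14V(4y)$. The induction hypothesis and Lemma \ref{mid} now give
\[
R(g)\ge\tfrac12\big(\Delta(m+y)+\Delta(m-y)\big)+\tfrac14V(4y)\ge\Delta(m).
\]
For the last assertion, note that $\Var(g)-V(m)=\E g^2-m$ when $0\le m\le1$.
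\end{proof}

We also need the classical edge-isoperimetric inequality \cite{Harper,Hart}, which follows at once.

\begin{cor}\label{harper}
Every $f:\{0,1\}^n\to\{0,1\}$ satisfies $\cE(f)\ge T(\E f)$.
\end{cor}

\begin{proof}
Define an even function on $\{0,1\}^{n+1}$ by $g(x,0)=f(x)$ and $g(x,1)=f^*(x)$. By Theorem \ref{even} and \eqref{split},
\[
\Gamma(\E f)\le\cE(g)=\cE(f)+\tfrac12\mathbb P(f\ne f^*)\le\cE(f)+\|\E f\|.\qedhere
\]
\end{proof}

\section{Frankl's conjecture for large families}

Throughout this section, $f:\{0,1\}^n\to\{0,1\}$ has mean $\mu\in[\frac{17}{48},\frac12]$, and
\[
L=\sum_{i=1}^n|\hat f(i)| .
\]
By \eqref{dict}, the inequality in Theorem \ref{iso} is $\cE(f)+L\ge1$. We first treat the case of a large level-$1$ coefficient.

\begin{lemma}\label{big}
If $|\hat f(j)|>\frac14$ for some $j$, then $\cE(f)+|\hat f(j)|\ge1$.
\end{lemma}

\begin{proof}
Let $d=|\hat f(j)|$. The two restrictions of $f$ in direction $j$ have means $\mu+d$ and $\mu-d$, so they differ with probability at least $2d$. By \eqref{split} and Corollary \ref{harper},
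\[
\cE(f)+d\ge\tfrac12\big(T(\mu+d)+T(\mu-d)\big)+2d .
\]
Write $\mu+d=\frac12+p$ and $\mu-d=q$. Then $0\le q<p\le\frac12$ and $\frac5{24}\le p+q\le\frac12$. In particular $q<\frac14$. By \eqref{t4}, the right side above equals
\[
\tfrac34+\tfrac12\big(T(p)+T(q)-2q\big).
\]
It therefore suffices to show that $T(p)+T(q)-2q\ge\frac12$.

If $p\ge\frac16$, this follows from Lemma \ref{tak}(d) and (a). If $p<\frac16$, then $z:=4p\in[\frac5{12},\frac23]$ and $4q\in[\frac16,\frac23]$. By \eqref{t2},
\[
T(p)+T(q)-2q=\tfrac14\big(2z+T(z)\big)+\tfrac14T(4q).
\]
Here $T(4q)\ge\frac12$ by Lemma \ref{tak}(d). Also $2z+T(z)\ge\frac32$, by Lemma \ref{tak}(e) if $z\le\frac12$ and by (d) otherwise. So the sum is at least $\frac38+\frac18=\frac12$.
\end{proof}

In the remaining case we compare $f$ with $f^*$. Put
\[
\varepsilon=\mathbb P(f=1,\ f^*=0)=\mathbb P(f=0,\ f^*=1).
\]

\begin{lemma}\label{close}
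If $|\hat f(i)|\le\frac14$ for all $i$, and $\cE(f)+L\le1$, then $\varepsilon\le\frac1{16}$.
\end{lemma}

\begin{proof}
The function $g=f+f^*$ is even, and $h=f-f^*$ is odd. Their Fourier supports are disjoint, so
\[
\cE(f)=\tfrac14\big(\cE(g)+\cE(h)\big).
\]

We have $\E h^2=2\varepsilon$ and $\sum_i\hat h(i)^2=4\sum_i\hat f(i)^2\le L$. All other non-zero coefficients of $h$ are on sets of size at least $3$. So \eqref{energy} gives
\[
\cE(h)\ge6\,\E h^2-4\sum_i\hat h(i)^2\ge12\varepsilon-4L .
\]

The function $g$ takes values in $\{0,1,2\}$, has mean $2\mu\le1$, and equals $2$ with probability $\mu-\varepsilon$. Let $w=1-2\mu\in[0,\frac7{24}]$. By Theorem \ref{even},
\[
\cE(g)\ge\Gamma(2\mu)+8(\mu-\varepsilon)=T(w)+w+4(1-w)-8\varepsilon .
\]

Combining these estimates,
\[
1\ge\cE(f)+L\ge1+\varepsilon-\tfrac14\big(3w-T(w)\big).
\]
Lemma \ref{tak}(f) now gives $\varepsilon\le\frac1{16}$.
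\end{proof}

\begin{lemma}\label{sym}
If $\varepsilon\le\frac1{16}$, then $\cE(f)\ge1$.
\end{lemma}

\begin{proof}
The functions $f_-=\min(f,f^*)$ and $f_+=\max(f,f^*)$ are even and $\{0,1\}$-valued, with means $\mu-\varepsilon$ and $\mu+\varepsilon$. On each edge $\{x,y\}$,
\[
|f_-(x)-f_-(y)|+|f_+(x)-f_+(y)|\le|f(x)-f(y)|+|f^*(x)-f^*(y)| .
\]
Sum this over all edges, and apply Theorem \ref{even} and Lemma \ref{pair}:
\[
2\cE(f)\ge\cE(f_-)+\cE(f_+)\ge\Gamma(\mu-\varepsilon)+\Gamma(\mu+\varepsilon)\ge2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $f$ be the indicator of $\F$, and suppose that $\cE(f)+L\le1$. We must show that equality holds and that at most one $\hat f(i)$ is non-zero. If some $|\hat f(j)|$ exceeds $\frac14$, then Lemma \ref{big} forces equality and $\hat f(i)=0$ for all $i\ne j$. Otherwise Lemmas \ref{close} and \ref{sym} give $\cE(f)\ge1$, which forces equality and $L=0$.
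\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{karpas}(a) we may assume $\mu(\F)\le\frac12$. If no element is abundant, then $|\F|-2|\F_i|>0$ for every $i$. Since $n\ge2$, Theorem \ref{iso} gives
\[
b(\F)+\sum_{i=1}^n(|\F|-2|\F_i|)>2^n,
\]
contradicting Corollary \ref{upper}.
\end{proof}

\begin{rem}
Karpas observed that density $\frac12$ already suffices under a weaker hypothesis than union-closedness, namely that each set outside $\F$ covers at most one member of $\F$. Theorem \ref{main} fails under this hypothesis. The family $\{\emptyset,\{1\},\{2,3\}\}\subseteq2^{[3]}$ satisfies it, has density $\frac38>\frac{17}{48}$, and has no abundant element.
\end{rem}

\section{The upper shadow of sparse families}

Our construction is modelled on the tribes function of Ben-Or and Linial (see \cite{OD}).

\begin{proof}[Proof of Theorem \ref{counter}]
Let $t\ge2$, $r$ and $N$ be positive integers, and let $n=Nrt$. Split $[n]$ into $N$ \emph{tribes}, and split each tribe into $r$ \emph{blocks} of size $t$. Given $A\subseteq[n]$, call a block \emph{light} if it contains at most one element of $A$. Call a tribe \emph{active} if it has at most one light block. An active tribe is \emph{defective} if one of its blocks contains exactly one element of $A$.

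Let $\F$ consist of the sets that have either at least two active tribes, or exactly one active tribe, which is not defective.

We check that $\F$ is union-closed. Let $A,B\in\F$. Adding elements keeps an active tribe active, so $A\cup B$ has an active tribe. If it has two or more, then $A\cup B\in\F$. Otherwise its unique active tribe is also the unique active tribe of $A$ and of $B$. No block of this tribe meets $A$ or $B$ in exactly one element, so the same holds for $A\cup B$. Hence $A\cup B\in\F$.

Let $\mathcal D$ be the family of sets with exactly one active tribe, which is defective. Given $A\in\mathcal D$, delete the single element of $A$ in the light block of that tribe. The light blocks are unchanged and the tribe is no longer defective, so the new set is in $\F$. Thus $\mathcal D\subseteq\partial^+\F\setminus\F$.

Now let $A$ be uniformly random. A block is light with probability $q=(t+1)2^{-t}\in(0,1)$. The tribes are independent, and each is active with probability
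\[
p=(1-q)^r+rq(1-q)^{r-1}.
\]
Conditioned on being active, a tribe is defective with probability
\[
\rho=\frac{rq}{1-q+rq}\cdot\frac t{t+1}.
\]
Therefore
\[
\mu(\mathcal D)=\rho Np(1-p)^{N-1},\qquad \mu(\F)=1-(1-p)^N-\mu(\mathcal D).
\]
Fix $t$, take $N=\lceil\lambda/p\rceil$, and let $r\to\infty$. Then $p\to0$ and $Np\to\lambda$, so
\[
\mu(\mathcal D)\to\frac t{t+1}\lambda e^{-\lambda},\qquad
\mu(\F)\to1-e^{-\lambda}-\frac t{t+1}\lambda e^{-\lambda}.
\]
Choosing first $t$ and then $r$ large proves the first assertion.

To refute \eqref{kconj} it suffices to find $\lambda$ with
\[
1-(1+\lambda)e^{-\lambda}<2^{-k-1}\qquad\text{and}\qquad\lambda e^{-\lambda}>(k+1)2^{-k-1}.
\]
For $k=3$ take $\lambda=0.4$. Since $e^{-0.4}>0.67$, the first quantity is below $0.062<\frac1{16}$, and the second exceeds $0.268>\frac14$. For $k\ge4$ take $\lambda=2^{-k/2}\le\frac14$. Then
\[
1-(1+\lambda)e^{-\lambda}=\int_0^\lambda se^{-s}\,ds<\frac{\lambda^2}2=2^{-k-1},
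\]
and $\lambda e^{-\lambda}>\frac34\lambda>(k+1)2^{-k-1}$, because $3\cdot2^{k/2}>2(k+1)$.
\end{proof}

\section{Conclusion}

Conjecture \ref{frankl} remains open below density $\frac{17}{48}$, and Theorem \ref{iso} cannot be pushed much further. For $k\ge1$ let $\mu_k=\frac13(1-4^{-k})$. Identity \eqref{t3} and induction give $\Gamma(\mu_k)=1-4^{-k}$. By \cite{EL}, for large $n$ there is an even $\{0,1\}$-valued function with mean $\mu_k$ and energy $\Gamma(\mu_k)$. Its level-$1$ coefficients vanish, so the inequality of Theorem \ref{iso} fails at densities arbitrarily close to $\frac13$ from below. We expect that this is the true limit, but we have not been able to prove it.

\begin{conj}
Theorem \ref{iso} holds with $\frac13$ in place of $\frac{17}{48}$.
\end{conj}

This would give Frankl's conjecture for $|\F|\ge2^n/3$ and $n\ge2$. To go below $\frac13$, one would need more from union-closedness than Corollary \ref{upper}.

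Two questions about upper shadows also remain. The bound \eqref{kconj} holds for $k\le1$ by Theorem \ref{karpas}(b) and fails for $k\ge3$; does it hold for $k=2$? And is Theorem \ref{counter} of the right order, that is, does every union-closed family satisfy $\mu(\partial^+\F\setminus\F)=O(\sqrt{\mu(\F)})$?

\end{document}
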